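\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ball}{\overline{B}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\rej}{rej}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
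\sloppy
\title[Adaptive scaling Metropolis with heavy tails]{Adaptive scaling Metropolis
algorithms with arbitrary acceptance rates and heavy-tailed targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two random walk Metropolis algorithms whose Gaussian proposal is
rescaled at every step, without constraints, so as to reach a prescribed
acceptance rate $\alpha^*$. A strong law of large numbers is proved for every
$\alpha^*\in(0,1)$. The target may have a compact support with a rough boundary,
or regular contours and any polynomial or faster decay beyond the integrability
threshold. For a Student target with $r$ degrees of freedom and step sizes
$n^{-\beta}$, the scale converges if $\beta>2/(2+r)$ and is almost surely
unbounded otherwise, although the law of large numbers holds in both cases.
Finally, we construct a smooth positive density, dominated by a Gaussian, for
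which the algorithm escapes to infinity with positive probability.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Suppose that we wish to compute $\pi(f)=\int f(x)\pi(x)\ud x$ for a probability
density $\pi$ on $\R^d$. The random walk Metropolis algorithm estimates this
integral by averaging $f$ along a simulated path $(X_n)_{n\ge1}$. Its performance
depends on the scale of the proposed moves, which is commonly tuned until a given
fraction $\alpha^*$ of them is accepted \cite{rgg}. The adaptive scaling Metropolis
(ASM) algorithm does the tuning during the simulation. Given a covariance matrix
$\Sigma$, step sizes $\eta_n$ and independent standard Gaussian vectors $W_n$, it
repeats the following steps, with $\theta_n=e^{S_n}$.
\begin{enumerate}[(S1)]
\item Propose $Y_{n+1}=X_n+\theta_n\Sigma^{1/2}W_{n+1}$.
\item Put $X_{n+1}=Y_{n+1}$ with probability
$\alpha_{n+1}=\min\{1,\pi(Y_{n+1})/\pi(X_n)\}$, and $X_{n+1}=X_n$ otherwise.
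\item Put $S_{n+1}=S_n+\eta_n(\alpha_{n+1}-\alpha^*)$.
\end{enumerate}
Rules of this kind go back to \cite{andrieu-robert,atchade-rosenthal}. They are
often combined with the covariance estimate of the Adaptive Metropolis (AM)
algorithm \cite{hst}, which gives adaptive scaling within AM (ASWAM)
\cite{andrieu-thoms,atchade-fort}.

Adaptation can invalidate the law of large numbers \cite{roberts-rosenthal}. Most
convergence results therefore confine the parameter to a compact set, or
reproject it; see \cite{andrieu-moulines,atchade-rosenthal} and the survey
\cite{laitinen-vihola}. This includes the treatment of sub-exponential targets by
Atchad\'e and Fort \cite{atchade-fort}. Other results let the parameter grow at a
controlled rate \cite{saksman-vihola,fmp}, or take the tightness of the state and
the parameter as a hypothesis \cite{chotard}.

The work closest to ours is that of Vihola \cite{vihola}, who proved a strong law
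for the ASM and the ASWAM with an unconstrained scale. His theorems require
$\alpha^*<1/2$. They also require either a compact support with a $C^1$ boundary,
or super-exponential tails with regular contours whose normals are uniformly
continuous. He conjectured that all $\alpha^*\in(0,1)$ are admissible
\cite[Remark 11]{vihola}. Andrieu, Tadi\'c and Vihola \cite{atv} later showed how
Lyapunov functions for the state and for the parameter can be combined to prove
recurrence of the pair, and applied this to the AM algorithm and to univariate
acceptance rate adaptation. We use their idea in Section \ref{sec:upper}.

The restrictions in \cite{vihola} reflect two real phenomena. Near the boundary of
the support, or on a steep slope, half of the proposals are rejected however small
the scale is. In a heavy tail, nearly all proposals are accepted however large it
is. In both situations (S3) pushes the scale in the wrong direction, and one has to
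show that the chain leaves such places quickly enough.

We do this for all $\alpha^*\in(0,1)$, with no condition on the continuity of
normals, and for tails as heavy as $|x|^{-d-r}$ with any $r>0$. We also determine
the limit of the scale, and find exactly when it exists for Student targets. One
might hope that the ASM is valid for every continuous positive density, as the
non-adaptive algorithm is. We show that it is not.

\section{Main results}\label{sec:main}

Throughout, $\alpha^*\in(0,1)$ is arbitrary and the step sizes satisfy the
following condition.

\begin{assumption}\label{a:step}
The sequence $(\eta_n)_{n\ge1}$ is positive and non-increasing, with
$\sum\eta_n=\infty$ and $\sum\eta_n^2<\infty$.
\end{assumption}

\begin{definition}[ASM and ASWAM]
Fix $S_1\in\R$ and $X_1\in\R^d$ with $\pi(X_1)>0$. The ASM process follows
(S1)--(S3) with a fixed symmetric positive definite $\Sigma$. The ASWAM process
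uses $\Sigma_n$ in place of $\Sigma$ in (S1). Starting from a vector $\mu_1$ and a
symmetric positive definite $\Sigma_1$, it computes
\begin{align*}
\hat\mu&=(1-\eta_n)\mu_n+\eta_nX_{n+1},\\
\hat\Sigma&=(1-\eta_n)\Sigma_n+\eta_n(X_{n+1}-\mu_n)(X_{n+1}-\mu_n)^T.
\end{align*}
It sets $(\mu_{n+1},\Sigma_{n+1})=(\hat\mu,\hat\Sigma)$ if $|\hat\mu|\le\zeta$ and
the eigenvalues of $\hat\Sigma$ lie in $[\zeta^{-1},\zeta]$, and keeps
$(\mu_n,\Sigma_n)$ otherwise. Here $\zeta\ge1$ is a constant.
\end{definition}

We begin with compact supports.

\begin{definition}
A set $\X\subset\R^d$ satisfies the \emph{corkscrew condition} if there are
$t_0>0$ and $\kappa\in(0,1)$ such that $\X\cap\ball(x,t)$ contains a ball of radius
$\kappa t$ for all $x\in\X$ and $0<t\le t_0$.
\end{definition}

Closures of bounded Lipschitz domains, convex bodies, and finite unions of these
all satisfy the condition.

\begin{theorem}\label{thm:compact}
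Suppose that $\X=\{\pi>0\}$ is compact and satisfies the corkscrew condition, and
that $\pi$ is continuous on $\X$. Then, for the ASM and the ASWAM, the sequence
$(S_n)$ is almost surely bounded, and for every bounded measurable $f$,
\begin{equation}\label{eq:slln}
\frac1n\sum_{k=1}^nf(X_k)\longrightarrow\pi(f)\qquad\text{almost surely.}
\end{equation}
\end{theorem}

For unbounded supports we keep the contour condition of Jarner and Hansen
\cite{jarner-hansen}, which is also assumed in \cite{vihola}, but ask for very
little decay.

\begin{assumption}\label{a:tail}
The density $\pi$ is continuous and positive on $\R^d$, and differentiable outside
a compact set. For some $r>0$,
\begin{equation}\label{eq:tail}
\limsup_{|x|\to\infty}\,x\cdot\nabla\log\pi(x)\le-(d+r),\qquad
\limsup_{|x|\to\infty}\frac{x}{|x|}\cdot\frac{\nabla\pi(x)}{|\nabla\pi(x)|}<0 .
\end{equation}
\end{assumption}

\begin{theorem}\label{thm:main}
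Suppose that Assumption \ref{a:tail} holds, and that either
\begin{enumerate}[\rm(a)]
\item $\sum\eta_n^p<\infty$ for some $p<1+r/2$ (which is automatic if $r>2$), or
\item $n\eta_n$ is non-decreasing.
\end{enumerate}
Then, for the ASM and the ASWAM, $\inf_nS_n>-\infty$ almost surely, and
\eqref{eq:slln} holds whenever $f$ is measurable and $|f(x)|\le C(1+|x|^a)$ with
$0\le a<r$. In case {\rm(a)}, also $\sup_nS_n<\infty$ almost surely.

If moreover $|x|^{-1}x\cdot\nabla\log\pi(x)\to-\infty$ as $|x|\to\infty$, then
\eqref{eq:slln} holds whenever $|f|\le C\pi^{-\xi}$ with $0<\xi<1$.
\end{theorem}

Condition (b) covers the usual step sizes $\eta_n=cn^{-\beta}$,
$\beta\in(1/2,1]$, for every $r>0$. Our next result identifies the limit of the
scale. Let $\bar\alpha(s)$ be the stationary acceptance rate of the Metropolis
chain with proposal covariance $e^{2s}\Sigma$.

\begin{theorem}\label{thm:conv}
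For every probability density $\pi$, the function $\bar\alpha$ is a strictly
decreasing bijection from $\R$ onto $(0,1)$. Under the conditions of Theorem
\ref{thm:compact} or of Theorem \ref{thm:main}{\rm(a)}, the ASM satisfies
$S_n\to s^*:=\bar\alpha^{-1}(\alpha^*)$ almost surely.
\end{theorem}

The exponent $1+r/2$ is sharp.

\begin{theorem}\label{thm:student}
Let $\pi(x)\propto(1+|x|^2)^{-(d+r)/2}$ with $r>0$, and consider the ASM with
$\Sigma=I$ and $\eta_n=cn^{-\beta}$, $\beta\in(1/2,1]$. If $\beta>2/(2+r)$, then
$S_n\to s^*$ almost surely. If $\beta\le2/(2+r)$, then $\limsup_nS_n=\infty$
almost surely.
\end{theorem}

For instance, a Cauchy target with $\eta_n=n^{-2/3}$ gives an unbounded scale and,
by Theorem \ref{thm:main}, correct ergodic averages. The last theorem shows that
\eqref{eq:tail} cannot be replaced by smoothness and an upper bound on the tails.

\begin{theorem}\label{thm:counter}
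Let $d\ge1$, $\alpha^*\in(0,1)$ and $\eta_n=cn^{-\beta}$ with $\beta\in(1/2,1)$.
There is a positive $C^\infty$ density with $\pi(x)\le Ce^{-|x|^2}$ such that the
ASM with $\Sigma=I$ satisfies
\[
\P\big(|X_n|\to\infty\text{ and }\theta_n\to0\big)>0
\]
for every initial value $(X_1,S_1)$. In particular, \eqref{eq:slln} fails for the
indicator of any ball.
\end{theorem}

\begin{remark}
Theorems \ref{thm:compact} and \ref{thm:main} cover all the targets and test
functions of \cite[Theorems 7 and 9]{vihola}, and confirm the conjecture made there
for the standard algorithm (S1)--(S3). The framework of \cite{vihola} also admits
non-Gaussian proposals, parametrisations other than $e^s$, and non-monotone step
sizes. We do not treat those variants. We also leave open the case $\beta=1$ of
Theorem \ref{thm:counter}.
\end{remark}

\begin{remark}
The first condition in \eqref{eq:tail} would not imply integrability with $r=0$.
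The range $a<r$ cannot be enlarged, because $|x|^r$ is not integrable for the
density in Theorem \ref{thm:student}.
\end{remark}

Section \ref{sec:notation} sets up notation common to both algorithms. Section
\ref{sec:stability} bounds the scale and the state. Theorems \ref{thm:compact},
\ref{thm:main} and \ref{thm:conv} are proved in Section \ref{sec:ergodicity}, and
Theorems \ref{thm:student} and \ref{thm:counter} in Section \ref{sec:instability}.
The estimates that involve only a fixed Metropolis kernel are proved in the
appendices.

\section{Framework and notation}\label{sec:notation}

Put $\Sigma_n=\Sigma$ for the ASM. Enlarging $\zeta$ in the estimates if necessary,
we have $|\mu_n|\le\zeta$ and $\Sigma_n\in\mathcal C$ for all $n$, where
$\mathcal C$ is the set of symmetric matrices with eigenvalues in
$[\zeta^{-1},\zeta]$. The parameter $\Gamma_n=(S_n,\Sigma_n)$ takes values in
$\G=\R\times\mathcal C$. For $\gamma=(s,\Sigma)$ we always write $\theta=e^s$, and
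$|\gamma-\gamma'|=|s-s'|+\|\Sigma-\Sigma'\|$ with the operator norm.

Let $q_\gamma$ be the $N(0,\theta^2\Sigma)$ density, $Q_\gamma$ the random walk
kernel with increments $q_\gamma$, and $P_\gamma$ the corresponding Metropolis
kernel on $\X=\{\pi>0\}$. In one-step computations $Y=x+\theta\Sigma^{1/2}W$ with
$W$ standard Gaussian, and
\[
\alpha(x,y)=\min\{1,\pi(y)/\pi(x)\},\qquad
\acc_\gamma(x)=\E\,\alpha(x,Y)=1-\rej_\gamma(x).
\]
We abbreviate $\acc_n=\acc_{\Gamma_n}(X_n)$ and $\rej_n=1-\acc_n$, and write $\E_n$
for expectation given the history $\F_n$. The positive constants $c,C$ may change
from line to line, but do not depend on $n$, $x$ or $\gamma$. `Eventually' means
almost surely from some random index on.

A family of functions $(g_\gamma)_{\gamma\in\G}$ is called \emph{regular} if it is
measurable, uniformly bounded, and $\|g_\gamma-g_{\gamma'}\|_\infty\le
C|\gamma-\gamma'|$. Pinsker's inequality gives $\|q_\gamma-q_{\gamma'}\|_1\le
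C|\gamma-\gamma'|$. Hence $\acc_\gamma$ is regular, and $P_\gamma g_\gamma$ and
$Q_\gamma g_\gamma$ are regular whenever $g_\gamma$ is.

We measure the state in the norm
\[
|x|_\Sigma=\lambda|\Sigma^{-1/2}x|,\qquad\lambda=\lambda(\Sigma)=e^{-\tr\Sigma/2},
\]
which is equivalent to $|x|$ uniformly on $\mathcal C$. The factor $\lambda$ makes
the covariance update harmless in the tails.

\begin{lemma}\label{lem:shape}
There is $R_*$ such that, for large $n$,
\begin{enumerate}[\rm(i)]
\item $\|\Sigma_{n+1}-\Sigma_n\|\le\tr\Sigma_{n+1}-\tr\Sigma_n+C\eta_n$;
\item $|X_{n+1}|^2_{\Sigma_{n+1}}\le|X_{n+1}|^2_{\Sigma_n}
+C\eta_n\ind{|X_{n+1}|\le R_*}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\Sigma_{n+1}=\hat\Sigma$ and $\eta_n\le1/2$. With
$y=X_{n+1}-\mu_n$, the trace increases by $\eta_n(|y|^2-\tr\Sigma_n)$, while
$\|\Sigma_{n+1}-\Sigma_n\|\le\eta_n(|y|^2+\tr\Sigma_n)$. This gives (i). Since
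$\Sigma_{n+1}\succeq(1-\eta_n)\Sigma_n$, the squared norm is multiplied by at most
$\exp(\eta_n(2+d\zeta-|y|^2))$, which gives (ii).
\end{proof}

We use two martingale theorems. First, a martingale converges almost surely on the
event that the conditional absolute moments of some order $\kappa\in[1,2]$ of its
increments are summable \cite[Theorem 2.17]{hall-heyde}. Second, the
Robbins--Siegmund theorem \cite{robbins-siegmund}: if $u_n,a_n,b_n,c_n\ge0$ are
adapted and $\E_nu_{n+1}\le(1+a_n)u_n+b_n-c_n$, then $u_n$ converges and
$\sum c_n<\infty$ almost surely on $\{\sum(a_n+b_n)<\infty\}$. It suffices that the
inequality holds eventually, since finitely many errors can be absorbed in $b_n$.

In particular, $\sum\eta_n(\alpha_{n+1}-\acc_n)$ converges almost surely. The next
lemma is a finite-horizon form of the decomposition in \cite{andrieu-moulines}.

\begin{lemma}\label{lem:average}
Let $f_\gamma$ be regular, $N\ge1$, and $w_n>0$ non-increasing with
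$\sum w_n^2<\infty$. Then $\sum_nw_n(f_{\Gamma_n}-P^N_{\Gamma_n}f_{\Gamma_n})(X_n)$
converges almost surely.
\end{lemma}
\begin{proof}
The family $g_\gamma=\sum_{j<N}P_\gamma^jf_\gamma$ is regular, and
$f_\gamma-P^N_\gamma f_\gamma=g_\gamma-P_\gamma g_\gamma$. Write
\begin{multline}\label{eq:decomp}
(g_{\Gamma_n}-P_{\Gamma_n}g_{\Gamma_n})(X_n)
=\big[g_{\Gamma_n}(X_n)-g_{\Gamma_{n+1}}(X_{n+1})\big]\\
+(g_{\Gamma_{n+1}}-g_{\Gamma_n})(X_{n+1})
+\big[g_{\Gamma_n}(X_{n+1})-P_{\Gamma_n}g_{\Gamma_n}(X_n)\big].
\end{multline}
After multiplication by $w_n$, the first terms form a convergent series by
summation by parts, and the last ones form an $L^2$-bounded martingale. For the
middle terms, $\sum w_n|\Gamma_{n+1}-\Gamma_n|<\infty$ by Lemma
\ref{lem:shape}(i) and summation by parts, because $\tr\Sigma_n$ is bounded and
$\sum w_n\eta_n<\infty$.
\end{proof}

\section{Stability}\label{sec:stability}

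Call a series $\sum\xi_n$ \emph{negligible} if
$\limsup_{m\to\infty}\sup_{n\ge m}\sum_{k=m}^n\xi_k\le0$. Convergent series are
negligible, and so is the sum of two negligible series. Summation by parts shows,
as in Kronecker's lemma, that if $\sum y_n/n$ is negligible then
$\limsup n^{-1}\sum_{k\le n}y_k\le0$. We start with a pathwise variant of
\cite[Theorem 14]{vihola}.

\begin{lemma}\label{lem:path}
Let $a<b\le\infty$ and $c>0$, and let $\sum\xi_n$ be negligible. Suppose that, for
large $n$,
\[
u_{n+1}\le u_n-c\eta_n+\xi_n\ \text{ if }a\le u_n<b,\qquad
u_{n+1}\le a+o(1)\ \text{ if }u_n<a .
\]
Then $\limsup u_n\le a$, unless $b<\infty$ and $\liminf u_n\ge b$.
\end{lemma}
\begin{proof}
Outside the exceptional case, for every small $\epsilon>0$ we have
$a+2\epsilon<b$, and there are arbitrarily large $m$ with $u_m<b-\epsilon$. Choose
one after which the $o(1)$ term and all partial sums of $\xi_k$ are at most
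$\epsilon$. As long as $u$ remains in $[a,b)$, we have
$u_n\le u_m+\epsilon-c\sum_{k=m}^{n-1}\eta_k$. So $u$ falls below $a$ without
reaching $b$. Each later excursion above $a$ starts at or below $a+\epsilon$, and
hence never exceeds $a+2\epsilon$.
\end{proof}

\subsection{Compact support}

At a small scale, rejections occur essentially only near the boundary. The chain
spends little time there, because a boundary layer is small compared with the
region over which the chain spreads. Appendix \ref{app:geom} makes this precise by
an entropy estimate.

\begin{lemma}\label{lem:block}
Under the conditions of Theorem \ref{thm:compact}, for every $\epsilon>0$ there
are $N$ and $\theta_0>0$ such that
$N^{-1}\sum_{j<N}P_\gamma^j\rej_\gamma\le\epsilon$ on $\X$ whenever
$\theta\le\theta_0$.
\end{lemma}

\begin{proposition}\label{prop:compact}
Under the conditions of Theorem \ref{thm:compact}, $S_n$ eventually lies in a
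deterministic compact interval.
\end{proposition}
\begin{proof}
Since $\acc_\gamma\le C\theta^{-d}$, we have $\acc_n\le\alpha^*/2$ when $S_n$ is
large, and Lemma \ref{lem:path} bounds $S_n$ from above. By Lemma
\ref{lem:average},
\[
S_{n+1}-S_n=\eta_n\Big(1-\alpha^*-\frac1N\sum_{j<N}
P^j_{\Gamma_n}\rej_{\Gamma_n}(X_n)\Big)+\xi_n
\]
with $\sum\xi_n$ almost surely convergent. Use Lemma \ref{lem:block} with
$\epsilon=(1-\alpha^*)/2$, and apply Lemma \ref{lem:path} to $-S_n$.
\end{proof}

\subsection{Lower bound for unbounded support}

For the rest of this section Assumption \ref{a:tail} is in force, and
$U=-\log\pi$. The conditions involving $r$ in Theorem \ref{thm:main} are strict
inequalities. We may therefore decrease $r$ slightly and assume that, for some $R$
and $\nu\in(0,1)$,
\begin{equation}\label{eq:tail2}
x\cdot\nabla U(x)\ge\max\{d+r,\ \nu|x||\nabla U(x)|\}\qquad\text{for }|x|\ge R.
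\end{equation}
Define
\[
\sigma_\gamma(x)=\E\sgn\big(\pi(x)-\pi(Y)\big),\qquad
D_\gamma(x)=\E\big[\alpha(x,Y)\ind{\pi(Y)<\pi(x)}\,Y\cdot\nabla U(Y)\big],
\]
the latter for large $|x|$. The next lemma, proved in Appendix \ref{app:geom} by
Gaussian integration by parts, shows that $D_\gamma$ is the inward drift. By part
(iii), rejections at a relatively small scale force this drift to be strong.

\begin{lemma}\label{lem:stein}
There is $R_1$ such that the following hold for $|x|\ge R_1$ and all $\gamma$.
\begin{enumerate}[\rm(i)]
\item $\E[\alpha(x,Y)\,x^T\Sigma^{-1}(Y-x)]\le
\theta^2\big(\sqrt{2d\rej_\gamma(x)}-D_\gamma(x)\big)$.
\item $2D_\gamma(x)\ge(d+r)\big(1+\sigma_\gamma(x)-2\rej_\gamma(x)\big)\ge0$.
\item For every $\epsilon>0$ there are $c_\epsilon,M_\epsilon>0$ such that
$D_\gamma(x)\ge c_\epsilon|x|/\theta$ whenever $\rej_\gamma(x)\ge\epsilon$ and
$|x|\ge M_\epsilon\max\{1,\theta\}$.
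\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:lower}
There is a constant $\theta_0>0$ such that $\theta_n\ge\theta_0$ eventually.
\end{proposition}
\begin{proof}
Put $\epsilon=(1-\alpha^*)/2$, so that $\alpha^*-\acc_n=\rej_n-2\epsilon$.

\emph{Step 1: a distance from the centre.}
Let $h_\Sigma(x)=\varphi(|x|_\Sigma)$, where $\varphi(t)=(1+(t-R_0)_+^2)^{1/2}$.
Choose $R_0$ so large that $h_\Sigma=1$ on $\ball(0,\max\{R_1,R_*\})$ for all
$\Sigma\in\mathcal C$. Then $h_\Sigma(x)\asymp1+|x|$, and
\[
|h_\Sigma(x+z)-h_\Sigma(x)-\nabla h_\Sigma(x)\cdot z|\le C|z|^2/h_\Sigma(x).
\]
This is Taylor's formula when $|z|\le ch_\Sigma(x)$, and follows from the Lipschitz
property otherwise. Set $h_n=h_{\Sigma_n}(X_n)$ and
$\Delta_n=(h_{\Sigma_n}(X_{n+1})-h_n)/\theta_n$. Then $|\Delta_n|\le|W_{n+1}|$, and
$h_{n+1}\le h_n+\theta_n\Delta_n$ for large $n$ by Lemma \ref{lem:shape}(ii).

We have $\nabla h_\Sigma(x)=\varphi'(|x|_\Sigma)\lambda^2\Sigma^{-1}x/|x|_\Sigma$.
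Lemma \ref{lem:stein} therefore gives $c_1\in(0,1)$ and $M$ such that
\begin{equation}\label{eq:hdrift}
\E_n\Delta_n\le C\theta_n/h_n-c_1\ind{\rej_n\ge\epsilon,\ h_n\ge M\theta_n}.
\end{equation}
Indeed, outside a large ball we have $\varphi'\ge1/2$ and part (iii) applies.
Inside that ball, $h_n\ge M\theta_n$ with $M$ large makes $\theta_n$ so small that
$\rej_n<\epsilon$, by uniform continuity of $U$ on compact sets.

\emph{Step 2: $\varrho_n:=\eta_nh_n/\theta_n\to0$.}
As $\eta_n$ is non-increasing,
$\varrho_{n+1}\le(\varrho_n+\eta_n\Delta_n)e^{\eta_n(\alpha^*-\alpha_{n+1})}$.
Hence, on $\{\varrho_n\le1\}$,
\begin{equation}\label{eq:rho}
\varrho_{n+1}\le\varrho_n+\eta_n\big[\E_n\Delta_n+\varrho_n(\rej_n-2\epsilon)\big]+\xi_n .
\end{equation}
Here $\xi_n$ is a martingale increment with conditional variance $O(\eta_n^2)$ plus
$C\eta_n^2(1+|W_{n+1}|)$, and we put $\xi_n=0$ if $\varrho_n>1$. Thus $\sum\xi_n$
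converges. On $\{\varrho_n\le1\}$ we also have
$\varrho_{n+1}\le\varrho_n+C\eta_n(1+|W_{n+1}|)=\varrho_n+o(1)$.

Fix $a\in(0,c_1)$ and suppose that $a\le\varrho_n<c_1$. Then
$\theta_n/h_n\le\eta_n/a$. Considering the cases $\rej_n\ge\epsilon$ and
$\rej_n<\epsilon$ in \eqref{eq:hdrift}, we see that for large $n$ the bracket in
\eqref{eq:rho} is at most $C\eta_n/a-\epsilon a\le-\epsilon a/2$. By Lemma
\ref{lem:path}, almost surely either $\varrho_n\to0$ or
$\liminf\varrho_n\ge c_1$.

In the second case $\sum(\theta_n/h_n)^2<\infty$. By \eqref{eq:hdrift},
$\E_nh_{n+1}\le h_n(1+C\theta_n^2/h_n^2)$, so the Robbins--Siegmund theorem shows
that $h_n$ is bounded. Then $X_n$ is bounded and $\theta_n\to0$, so that
$\acc_n\to1$. But this implies $S_n\to+\infty$, a contradiction.

\emph{Step 3: conclusion.}
Let $u_n=-S_n+\varrho_n/c_1$, and let $\theta_*\le1/M$ be small. Recall that
$h_n\ge1$. By \eqref{eq:hdrift} and \eqref{eq:rho}, eventually
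$\theta_n\le\theta_*$ implies
\begin{align*}
u_{n+1}-u_n&\le\eta_n\big[\rej_n-2\epsilon-\ind{\rej_n\ge\epsilon}
+(C\theta_*+\varrho_n)/c_1\big]+\xi_n'\\
&\le-\epsilon\eta_n/2+\xi'_n,
\end{align*}
where $\sum\xi_n'$ converges. Since $u_n+S_n\to0$, Lemma \ref{lem:path} gives
$\limsup u_n\le1-\log\theta_*$. We may take $\theta_0=\theta_*/3$.
\end{proof}

\subsection{Upper bound for unbounded support}\label{sec:upper}

The natural Lyapunov function is $|x|_\Sigma^2$, but it has two defects. Its drift
can be positive where the contours have corners, and also where $|x|$ is comparable
to $\theta$. Both can be repaired by a correction of order $\theta^2$, which is
constructed in Appendix \ref{app:geom}.

\begin{lemma}\label{lem:lyap}
Let $0<r'<r$. There is $M$ such that for every $\epsilon>0$ there are a regular
family $G_\gamma$ and a number $\theta_1\ge\theta_0$ for which
$V_\gamma(x)=|x|_\Sigma^2+\theta^2G_\gamma(x)$ satisfies
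\begin{align}
P_\gamma V_\gamma(x)-V_\gamma(x)&\le-r'\lambda^2\theta^2
&&\text{if }\theta\ge\theta_0,\ |x|\ge M\theta,\label{eq:far}\\
P_\gamma V_\gamma(x)-V_\gamma(x)&\le(\epsilon-\acc_\gamma(x))\theta^2
&&\text{if }\theta\ge\theta_1,\ |x|<M\theta.\label{eq:near}
\end{align}
\end{lemma}

Adding $C'-C\tr\Sigma$ to $G_\gamma$ does not affect these inequalities. By Lemma
\ref{lem:shape}(i), we may thus assume that $G_\gamma\ge1$ and
$G_{\Gamma_{n+1}}\le G_{\Gamma_n}+C\eta_n$. Then
$V_\gamma(x)\asymp|x|^2+\theta^2$. Write $V_n=V_{\Gamma_n}(X_n)$. Lemma
\ref{lem:shape}(ii) gives a constant $C_0$ such that, for large $n$ and on
$\{\theta_n\ge\theta_0\}$,
\[
V_{n+1}\le\tilde V_{n+1}:=V_{\Gamma_n}(X_{n+1})+C_0\eta_n\theta_n^2 .
\]
We now combine $V_n$ with a function of the scale, in the manner of \cite{atv}.

\begin{proposition}\label{prop:drift}
Let $1<p<1+r/2$. One can choose $V_\gamma$, $\theta_1$ and $K\ge2$ so that
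$Z_n=(\theta_n^2-\theta_1^2)_++K\eta_nV_n$ satisfies, for large $n$ and on
$\{\theta_n\ge\theta_0\}$,
\begin{equation}\label{eq:Z}
\E_nZ_{n+1}^p\le Z_n^p-c\eta_n\theta_n^2Z_n^{p-1}+C\eta_n^p .
\end{equation}
Moreover, for each $p'\in(1,p]$, under the same conditions,
\begin{equation}\label{eq:V}
\E_n\tilde V_{n+1}^{p'}\le V_n^{p'}-c\theta_n^2V_n^{p'-1}+C\theta_n^{2p'} .
\end{equation}
\end{proposition}
\begin{proof}
Choose $r'\in(2p-2,r)$, and then $K\ge2$ with $K\lambda^2(r'-2p+2)\ge4$ on
$\mathcal C$. Apply Lemma \ref{lem:lyap} with $\epsilon=\alpha^*/K$. We prove both
inequalities together, dropping the index $n$. For $\iota\in\{0,1\}$ put
\[
Z=\iota(\theta^2-\theta_1^2)_++K\eta V,\qquad
Z+\Delta=\iota(\theta_{n+1}^2-\theta_1^2)_++K\eta\tilde V_{n+1},
\]
and let $\tau=\eta\theta^2/Z\le1$ and $\omega=K\eta|X|_\Sigma^2/Z\le1$. Expanding
the square in $V_\gamma$ shows that
\[
|\Delta|\le2K\eta\lambda\theta|X|_\Sigma\,|e\cdot W_{n+1}|
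+C\eta\theta^2(1+|W_{n+1}|^2)
\]
for an $\F_n$-measurable unit vector $e$. Consequently
\[
|\Delta|\le CZ\sqrt\tau\,(1+|W_{n+1}|^2),\qquad
\E_n\Delta^2\le\eta\theta^2Z\big(4K\lambda^2\omega+C\sqrt\tau\big).
\]
For $t\ge-1$ we have $(1+t)^p\le1+pt+\frac12p(p-1)t^2+C(|t|^3+|t|^{p+3})$. Hence
\begin{equation}\label{eq:taylor}
\E_n(Z+\Delta)^p\le Z^p+p\eta\theta^2Z^{p-1}
\Big[\frac{\E_n\Delta}{\eta\theta^2}+2(p-1)K\lambda^2\omega+C\sqrt\tau\Big].
\end{equation}
Let $\tau_0\le1/4$ be small and $n$ large. There are three cases.

Suppose that $\tau<\tau_0$ and $|X|\ge M\theta$. Since
$\theta_{n+1}^2\le(1+3\eta)\theta^2$, inequality \eqref{eq:far} bounds the bracket
in \eqref{eq:taylor} by
\[
3-K\lambda^2(r'-2p+2)+C\eta+C\sqrt{\tau_0}\le-1/2 .
\]

Suppose that $\tau<\tau_0$ and $|X|<M\theta$. Then $K\eta V\le C\tau_0Z\le Z/2$. So
$\iota=1$ and $\theta^2-\theta_1^2\ge Z/2\ge2\eta\theta^2$, which implies that both
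$\theta$ and $\theta_{n+1}$ are at least $\theta_1$. Also $\omega\le C\tau_0$. By
\eqref{eq:near} and $K\ge2$, the bracket is at most
\[
2(\acc_n-\alpha^*)+K(\epsilon-\acc_n)+C\eta+C\sqrt{\tau_0}\le-\alpha^*/2 .
\]

Suppose finally that $\tau\ge\tau_0$. Then $Z\le\eta\theta^2/\tau_0$, so
$\E_n(Z+\Delta)^p$ and $\eta\theta^2Z^{p-1}$ are both at most $C(\eta\theta^2)^p$.
If $\iota=1$, then in addition $\theta^2-\theta_1^2\le\eta\theta^2/\tau_0$, whence
$\theta^2\le2\theta_1^2$.

For $\iota=1$ we have $Z_{n+1}\le Z+\Delta$, and the three cases give \eqref{eq:Z}.
For $\iota=0$ they give \eqref{eq:V} with $p'=p$, after division by $(K\eta)^p$. The
same argument applies to smaller exponents.
\end{proof}

\begin{corollary}\label{cor:scale}
In case {\rm(a)} of Theorem \ref{thm:main}, $\theta_n$ is eventually bounded by a
constant. In case {\rm(b)}, for each $p\in(1,1+r/2)$ there is a constant $\theta_1$
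such that $n^{-1}\sum_{k\le n}\theta_k^{2p}\ind{\theta_k\ge2\theta_1}\to0$ almost
surely.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:lower}, \eqref{eq:Z} holds eventually. In case (a), the
Robbins--Siegmund theorem shows that $Z_n$ converges and that
$\sum\eta_nZ_n^{p-1}<\infty$. So $Z_n\to0$ and $\limsup\theta_n\le\theta_1$.

In case (b), apply the same theorem to $Z_n^p/(n\eta_n)$. The weights are
non-increasing, and $\sum\eta_n^{p-1}/n<\infty$ because $\eta_n\le Cn^{-1/2}$. We
obtain $\sum n^{-1}\theta_n^2(\theta_n^2-\theta_1^2)_+^{p-1}<\infty$, and conclude
by Kronecker's lemma.
\end{proof}

\begin{proposition}\label{prop:state}
Under the conditions of Theorem \ref{thm:main},
$\limsup n^{-1}\sum_{k\le n}|X_k|^a<\infty$ almost surely for each $a\in(0,r)$. In
case {\rm(a)}, for each $\epsilon>0$ there is $R'$ such that
$\sum\eta_n(\ind{|X_n|>R'}-\epsilon)$ is almost surely negligible.
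\end{proposition}
\begin{proof}
Let $p_0\in(1,2]$, $p'>1$ and $p_0p'<p<1+r/2$. Let $w_n>0$ be non-increasing with
$\sum w_n^{p_0}\theta_n^{2p}<\infty$ almost surely. We claim that
\begin{equation}\label{eq:claim}
\sum w_n\big(c\theta_n^2V_n^{p'-1}-C\theta_n^{2p'}\big)
\quad\text{is almost surely negligible.}
\end{equation}
Apply the Robbins--Siegmund theorem to $w_n^{p_0}V_n^p$, using \eqref{eq:V} with
exponent $p$. This gives
\[
\sup_nw_n^{p_0}V_n^p<\infty,\qquad\sum w_n^{p_0}\theta_n^2V_n^{p-1}<\infty .
\]
The first bound implies $w_nV_n^{p'}\to0$. It also implies that
$w_n^{2-p_0}V_n^{2p'-p}$ is bounded if $2p'\ge p$. If $2p'<p$, the same is true
because $\inf V_n>0$.

Put $\xi_n=(\tilde V_{n+1}^{p'}-\E_n\tilde V_{n+1}^{p'})\ind{\theta_n\ge\theta_0}$.
Since $|\tilde V_{n+1}-V_n|\le C\theta_nV_n^{1/2}(1+|W_{n+1}|^2)$, we have
$\E_n\xi_n^2\le C\theta_n^2V_n^{2p'-1}$. The bounds above now give
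$\sum w_n^2\E_n\xi_n^2<\infty$, so $\sum w_n\xi_n$ converges. By \eqref{eq:V} and
summation by parts, for large $m$ the sum of the terms of \eqref{eq:claim} from $m$
to $n$ is at most $w_mV_m^{p'}+\sum_{k=m}^nw_k\xi_k$. This proves the claim.

By Corollary \ref{cor:scale}, the averages of $\theta_n^{2p}$ are bounded. So we may
take $w_n=1/n$, $p'=1+a/2$ and $p_0$ close to $1$, which gives the first assertion.
In case (a) we may take $w_n=\eta_n$, with $p_0\le2$ such that
$\sum\eta_n^{p_0}<\infty$ and $p_0<1+r/2$, and with $p'$ close to $1$. As $\theta_n$
eventually lies between two positive constants, the second assertion follows.
\end{proof}

\section{Ergodicity}\label{sec:ergodicity}

We need two facts about fixed kernels, both proved in Appendix \ref{app:kernels}.

\begin{lemma}\label{lem:uniform}
Under the conditions of Theorem \ref{thm:compact} or Assumption \ref{a:tail},
$\|P_\gamma^N(x,\cdot)-\pi\|_{\mathrm{TV}}\to0$ as $N\to\infty$, uniformly on
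compact subsets of $\X\times\G$.
\end{lemma}

\begin{lemma}\label{lem:geom}
Suppose that Assumption \ref{a:tail} holds and
$|x|^{-1}x\cdot\nabla\log\pi(x)\to-\infty$. For each $\xi\in(0,1)$ there are
$c,C>0$ such that $P_\gamma\pi^{-\xi}\le(1-c)\pi^{-\xi}+C$, uniformly for $\gamma$
in a given compact set.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorems \ref{thm:compact} and \ref{thm:main}}]
The bounds on $S_n$ are contained in Propositions \ref{prop:compact} and
\ref{prop:lower} and Corollary \ref{cor:scale}. Together with Proposition
\ref{prop:state}, they show the following. Almost surely, for every $\epsilon>0$
there is a compact subset of $\X\times\G$ outside which $(X_n,\Gamma_n)$ spends an
upper asymptotic fraction of time at most $\epsilon$.

Let $f$ be bounded. By Lemma \ref{lem:average} with $w_n=1/n$ and Kronecker's lemma,
$n^{-1}\sum_{k\le n}(f-P^N_{\Gamma_k}f)(X_k)\to0$ almost surely for all $N$. By
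Lemma \ref{lem:uniform}, we have $|P_\gamma^Nf-\pi(f)|\le\epsilon$ on the compact
set above when $N$ is large. So the limit points of the ergodic averages are within
$\epsilon(1+2\|f\|_\infty)$ of $\pi(f)$, which proves \eqref{eq:slln}.

Suppose next that $g\ge0$ and that the averages of $g(X_k)$ are almost surely
bounded. Then $\pi(g)<\infty$, by the bounded case and monotone convergence.
Truncation extends \eqref{eq:slln} to all $f$ with $|f|\le C(1+g^\kappa)$ for some
$\kappa<1$. With $g(x)=|x|^{a'}$, $a<a'<r$, this and Proposition \ref{prop:state}
settle the case of polynomial growth.

In the super-exponential case, \eqref{eq:tail} holds for every $r$. So (a) applies,
and $\Gamma_n$ eventually lies in a fixed compact set. Choose $\xi<\xi_1<\xi_2<1$
with $\kappa=\xi_2/\xi_1\le2$, and let $g=\pi^{-\xi_1}$. Lemma \ref{lem:geom} and
the Robbins--Siegmund theorem, applied to $n^{-\kappa}g^\kappa(X_n)$, give
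$\sum n^{-\kappa}g^\kappa(X_n)<\infty$. Hence the martingale
$\sum n^{-1}(g(X_{n+1})-P_{\Gamma_n}g(X_n))$ converges. Summing the drift inequality
for $g$ now yields $c\sum_{k\le n}g(X_k)\le Cn+o(n)$, as required.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:conv}}]
Let $L_t=\{\pi>t\}$, so that $\min\{\pi(x),\pi(y)\}=
\int_0^\infty\mathbf 1_{L_t}(x)\mathbf 1_{L_t}(y)\ud t$. Plancherel's theorem, used
as in the classical formula for the heat content of a set, gives
\begin{align*}
\bar\alpha(s)&=\iint\min\{\pi(x),\pi(y)\}\,q_\gamma(x-y)\ud x\ud y\\
&=\int_0^\infty\!\!\int|\widehat{\mathbf 1_{L_t}}(z)|^2
\exp\big(-\tfrac12e^{2s}z^T\Sigma z\big)\ud z\ud t ,
\end{align*}
with the unitary Fourier transform. The measure
$|\widehat{\mathbf 1_{L_t}}(z)|^2\ud z\ud t$ has total mass
$\int_0^\infty\vol(L_t)\ud t=1$ and does not charge $\{z=0\}$. So $\bar\alpha$ is
continuous and decreases strictly from $1$ to $0$.

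Fix $\delta>0$, and choose $\epsilon>0$ such that
$|\bar\alpha(s^*\pm\delta)-\alpha^*|\ge3\epsilon$. Eventually $S_n$ lies in a fixed
compact interval. Take $R'$ from Proposition \ref{prop:state}, or such that
$\X\subset\ball(0,R')$ in the compact case. By Lemma \ref{lem:uniform} there is $N$
such that, eventually,
\[
|P^N_{\Gamma_n}\acc_{\Gamma_n}(X_n)-\bar\alpha(S_n)|\le\epsilon+\ind{|X_n|>R'} .
\]
By Lemma \ref{lem:average}, it follows that for either sign
\[
\pm(S_{n+1}-S_n)\le\pm\eta_n(\bar\alpha(S_n)-\alpha^*)+2\epsilon\eta_n+\xi_n^\pm
\]
with $\sum\xi_n^\pm$ negligible. Lemma \ref{lem:path}, applied to $\pm(S_n-s^*)$,
gives $\limsup|S_n-s^*|\le\delta$.
\end{proof}

\section{Instability}\label{sec:instability}

In this section $\Sigma=I$, and $P_\theta$ denotes the kernel with scale $\theta$.
For the Student target, an excursion to distance $\eta_n^{-1/2}$ lasts long enough
to change $S_n$ by a constant. The proof shows that such excursions cannot stop
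occurring when $\beta\le2/(2+r)$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:student}}]
The first assertion follows from Theorem \ref{thm:conv}. Let $\beta\le2/(2+r)$, so
that $\beta<1$ and $r<2$. Theorem \ref{thm:main}(b) applies. If $S_n$ were bounded
above with positive probability, there would be $m\ge2$ and $\theta_2$ for which
\[
E=\{\theta_0\le\theta_n\le\theta_2\text{ for all }n\ge m\}
\]
has positive probability. We derive a contradiction.

\emph{Step 1: there is $A$ such that $|X_n|\le An^{\beta/2}$ eventually on $E$.}
For $\theta\le\theta_2$, the bound $1-\alpha(x,y)\le C|y-x|/|x|$ shows that the
rejection probability and the norm of the mean displacement are at most $C/|x|$.
Let $N=\lceil Tn^\beta\rceil$, with $T$ so large that
$(1-\alpha^*)\sum_{k=n}^{n+N-1}\eta_k>\log(\theta_2/\theta_0)+1$ for large $n$.

Suppose that $|X_n|>An^{\beta/2}$, and stop the process when $\theta_k$ leaves
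$[\theta_0,\theta_2]$ or $|X_k-X_n|>|X_n|/2$. In $N$ steps, the accumulated drift of
$X$ is at most $CN/|X_n|$ and its martingale part has variance at most $CN$. For
large $A$, Doob's inequality bounds the conditional probability of stopping for the
second reason by $1/4$. For large $n$, the sum
$\sum_{k=n}^{n+N-1}\eta_k(\alpha_{k+1}-\acc_k)$ is below $-1/2$ with conditional
probability at most $1/4$. If neither happens, the choice of $T$ forces $\theta_k$
out of $[\theta_0,\theta_2]$. Thus $\P(E\mid\F_n)\le1/2$ on
$\{|X_n|>An^{\beta/2}\}$, and L\'evy's zero--one law proves the claim.

\emph{Step 2: a subharmonic function.}
We have $\alpha(x,x+z)=1-(d+r)(x\cdot z)_+/|x|^2+O(|z|^2/|x|^2)$. Taylor expansion
gives, for $a>0$ and uniformly in $\theta\le\theta_2$,
\[
P_\theta|\cdot|^a(x)-|x|^a=\tfrac12\theta^2a(a-2-r)|x|^{a-2}+O(|x|^{a-3}).
\]
Hence $h_0(x)=|x|^{2+r}-|x|^{3/2+r}$ satisfies $P_\theta h_0\ge h_0$ outside a large
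ball $\ball(0,R)$, for $\theta\in[\theta_0,\theta_2]$. Let $b>0$ be the value of
$h_0$ on the boundary of this ball, and put $h=(h_0-b)_+$. Then $h$ vanishes on the
ball, and
\[
P_\theta h(x)-h(x)\ge c\ind{|x|\le R}\qquad\text{for all }x.
\]

\emph{Step 3.}
Write $h_k=h(X_k)$. By Step 1, on $E$ we have $h_k=O(k)$ and
$h_k=O(|X_k|^{r/2}k^{1-\beta r/4})$. Proposition \ref{prop:state} then gives
$\sum h_k/k^2<\infty$ on $E$. Let $\tau$ be the first $n\ge m$ such that
$\theta_n\notin[\theta_0,\theta_2]$, or $h_n>A'n$, or $\sum_{k=m}^nh_k/k^2>A'$. For
large $A'$ we have $\P(\tau=\infty)>0$.

If $m<n\le\tau$, then $h_n\le C(n+|W_n|^{2+r})$, and summation by parts gives
\[
\sum_{k=m}^{n-1}\frac{h_{k+1}-h_k}{k}\le\frac{h_n}{n-1}+2A'
\le C\Big(1+\sup_k\frac{|W_k|^{2+r}}k\Big).
\]
The supremum is integrable, since its square is at most $\sum|W_k|^{4+2r}/k^2$. By
Step 2 and optional stopping,
$\E\sum_{m\le k<\tau}k^{-1}\ind{|X_k|\le R}<\infty$. So on $\{\tau=\infty\}$ the
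chain visits $\ball(0,R)$ with frequency zero. This contradicts \eqref{eq:slln}.
\end{proof}

The counterexample works like a ratchet. The target is concentrated on a row of
shrinking balls, and the gaps between them decrease slightly. Once the scale has
adapted to the current ball, the shorter gap ahead is far more likely to be crossed
than the longer one behind.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:counter}}]
\emph{Step 1: the target.}
Let $a_k=(k+\sum_{j<k}j^{-1})e_1$ and $A_k=\ball(a_k,2^{-k})$ for $k\ge1$, so that
$|a_{k+1}-a_k|=1+1/k$. Choose smooth functions $0\le\psi_k\le1$, with disjoint
supports in $\ball(a_k,2^{1-k})$, such that $\psi_k=1$ on $A_k$ and
$\int_{A_k^c}\psi_k\le e^{-6^k}$. Let $\pi$ be proportional to
\[
\tilde\pi(x)=\sum_ke^{-k^3}\psi_k(x)+\Big(1-\sum_k\psi_k(x)\Big)\exp\big(-e^{|x|^2}\big).
\]
This is smooth, positive, constant on each $A_k$, and at most $Ce^{-|x|^2}$. For
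large $k$, its integral over $\ball(a_k,2)\setminus\bigcup_jA_j$ is at most
$e^{-5^k}$.

Let $\bar\alpha_k$ be the stationary acceptance rate for the uniform distribution
on $A_k$. By Theorem \ref{thm:conv} and scaling, the functions $\bar\alpha_k$ are
translates of one strictly decreasing function, and they equal $\alpha^*$ at scales
$\vartheta_k=2^{-k}\vartheta_0$. Put $L_k=1/(2\vartheta_k^2)$.

Let $x\in A_k$ and $\theta\in[\vartheta_k/2,4\vartheta_k]$, with $k$ large. The
points of $A_{k+1}$ are at distance between $1$ and $1+1/k+2^{1-k}$ from $x$. Hence
\[
e^{-k^3}\exp\Big(-\frac{(1+1/k+2^{1-k})^2}{2\theta^2}\Big)\le P_\theta(x,A_{k+1})
\le\P(\theta|W|\ge1).
\]
The balls other than $A_k$ and $A_{k+1}$, and the complement of $\ball(a_k,2)$, are
at distance at least $1+1/(k-1)-2^{2-k}$ from $x$. The square of this number exceeds
$(1+1/k+2^{1-k})^2$ by at least $k^{-2}$. A move to the rest of
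$\ball(a_k,2)\setminus(A_k\cup A_{k+1})$ has probability at most
$C\theta^{-d}e^{k^3-5^k}$. Since $\theta^{-2}\asymp4^k$, we obtain, uniformly as
$k\to\infty$,
\begin{equation}\label{eq:ratchet}
\begin{split}
P_\theta(x,A_{k+1})&=\exp\big(-(1+o(1))/(2\theta^2)\big),\\
P_\theta\big(x,(A_k\cup A_{k+1})^c\big)&\le2^{-k}P_\theta(x,A_{k+1}).
\end{split}
\end{equation}

Fix $\delta>0$ with $\beta(1+4\delta)<1-5\delta$. We say that \emph{stage $k$
starts at time $m$} if
\[
X_m\in A_k,\qquad|S_m-\log\vartheta_{k-1}|\le\delta,\qquad
2^k\le m\le e^{(1+4\delta)L_{k-1}} .
\]
We claim that then, for large $k$, stage $k+1$ starts at the first exit time from
$A_k$, except with conditional probability at most $C2^{-k(\beta-1/2)}$. Steps 2
and 3 prove this, and are conditional on $\F_m$.

\emph{Step 2: the scale during a stage.}
Define $\Xi_n$ by
\[
S_n=S_m+\sum_{j=m}^{n-1}\eta_j(\bar\alpha_k(S_j)-\alpha^*)+\Xi_n ,
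\]
and let $\tau$ be the first $n>m$ with $X_n\notin A_k$ or $|\Xi_n|>\delta/8$. The
drift term always points towards $\log\vartheta_k$. At distance $\delta/2$ or more
from this point, its size is at least $c\eta_j$, with $c$ independent of $k$. So,
for $m\le n<\tau$, and also for $n=\tau$ if $|\Xi_\tau|\le\delta/8$,
\begin{equation}\label{eq:track}
e^{-\delta}\vartheta_k\le\theta_n\le e^{2\delta}\vartheta_{k-1},\qquad
|S_n-\log\vartheta_k|\le\delta\ \text{ if }n\ge m+Cm^\beta .
\end{equation}
Here we used that, as $\beta<1$, the step sizes from $m$ on add up to any given
constant within $O(m^\beta)$ steps.

To bound $\Xi$, let $\bar P_s$ be the Metropolis kernel for the uniform distribution
on $A_k$, and $\overline{\acc}_s$ its acceptance probability. For
$e^s\in[\vartheta_k/2,4\vartheta_k]$, these kernels satisfy Doeblin's condition with
a constant independent of $k$. Hence the equation
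$g_s-\bar P_sg_s=\overline{\acc}_s-\bar\alpha_k(s)$ has a solution that is bounded
and Lipschitz in $s$, uniformly in $x$ and $k$; see
\cite[Sections 3--4]{laitinen-vihola}. For $m\le j<\tau$,
\begin{multline*}
\Xi_{j+1}-\Xi_j=\eta_j(g_{S_j}-\bar P_{S_j}g_{S_j})(X_j)
+\eta_j\big(\ind{Y_{j+1}\in A_k}-\overline{\acc}_{S_j}(X_j)\big)\\
+\eta_j\alpha_{j+1}\ind{Y_{j+1}\notin A_k}.
\end{multline*}
Decompose the first term as in \eqref{eq:decomp}, replacing $X_{j+1}$ by $X_j$ if it
lies outside $A_k$. The state so modified has conditional law
$\bar P_{S_j}(X_j,\cdot)$. The second term is a martingale increment. For the third,
$\E\sum_{m\le j<\tau}\alpha_{j+1}\ind{Y_{j+1}\notin A_k}$ is the probability of
leaving $A_k$ at time $\tau$, so it is at most $1$. Doob's inequality now gives
\[
\E\sup_{m\le n\le\tau}|\Xi_n|\le C\Big(\sum_{j\ge m}\eta_j^2\Big)^{1/2}
\le C2^{-k(\beta-1/2)} .
\]
This also bounds, up to a constant, the probability that $|\Xi_\tau|>\delta/8$.

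\emph{Step 3: the exit.}
Let $N=\max\{Cm^\beta,2^{k+1}\}\le Ce^{\beta(1+4\delta)L_{k-1}}$. By
\eqref{eq:ratchet} and \eqref{eq:track}, before time $\tau$ the probability of
leaving $A_k$ in one step is at most $e^{-(1-5\delta)L_{k-1}}$. By the choice of
$\delta$, an exit at a time $\tau\le m+N$ has probability at most $Ce^{-cL_{k-1}}$.

After time $m+N$ and before $\tau$, the probability of leaving in one step is at
least $e^{-(1+3\delta)L_k}$. So $\tau>e^{(1+4\delta)L_k}$ has probability at most
$\exp(-e^{\delta L_k}/2)$. Finally, summing the second line of \eqref{eq:ratchet}
over the times before $\tau$ shows that $X_\tau\notin A_k\cup A_{k+1}$ has
probability at most $2^{-k}$. Outside these events and $\{|\Xi_\tau|>\delta/8\}$,
stage $k+1$ starts at time $\tau$. The claim is proved.

\emph{Step 4: conclusion.}
The error probabilities are summable. So if a stage with a large index $k$ starts,
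then with probability at least $1/2$ all later stages follow in order. On this event
$|X_n|\to\infty$ and $\theta_n\to0$.

It remains to start such a stage. At every step, the events
$\alpha_{n+1}\ge(1+\alpha^*)/2$ and $\alpha_{n+1}\le\alpha^*/2$ both have positive
conditional probability. Moreover $\sum_{j<2^k}\eta_j\ge c2^{k(1-\beta)}$, whereas
$|S_1-\log\vartheta_{k-1}|=O(k)$. For large $k$, steering $S_n$ towards
$\log\vartheta_{k-1}$ at each step therefore brings it within $\delta/2$ of this
value at time $2^k-1$, with positive probability. One more step leads into $A_k$
with positive probability, and then stage $k$ starts at time $2^k$.
\end{proof}

\appendix

\section{Proofs of geometric lemmas}\label{app:geom}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:block}}]
Since $\log\pi$ is uniformly continuous on $\X$,
$\E|\alpha(x,Y)-\ind{Y\in\X}|\to0$ as $\theta\to0$, uniformly in $x$ and $\Sigma$.
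For fixed $N$ we may therefore replace $\pi$ by the uniform density on $\X$.
Rescale space by $1/\theta$. The chain then lives on $D=\X/\theta$ and has
$N(0,\Sigma)$ proposals, with density $q$. Its kernel $P$ is symmetric with respect
to Lebesgue measure. For $\theta\le t_0$, the corkscrew condition gives
$\acc\ge c_0>0$.

Start at $x$, and let $u_j$ be the density of the state $j$ steps after the first
accepted move. The waiting time for that move has mean at most $1/c_0$, so
\begin{equation}\label{eq:wait}
\sum_{j<N}P^j\rej(x)\le\frac1{c_0}+\sum_{j<N}\int u_j\rej .
\end{equation}
Let $H(u)=-\int u\log u$. All $u_j$ are bounded by a constant, so $H(u_0)\ge-C$. The
second moment of $u_N$ about $x$ is at most $C(N+1)^2$, so $H(u_N)\le C\log(N+2)$.
Both marginals of $\mathrm{d}y\,P(y,\mathrm{d}w)$ are Lebesgue measure on $D$, and
$a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$. Therefore
\begin{align*}
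H(u_{j+1})-H(u_j)&=\iint u_j(y)\log\frac{u_j(y)}{u_{j+1}(w)}\,P(y,\mathrm{d}w)\ud y\\
&\ge I_j:=\int_D\!\int_D\Big(\sqrt{u_j(y)}-\sqrt{u_{j+1}(w)}\Big)^2q(y-w)\ud w\ud y ,
\end{align*}
and consequently $\sum_{j<N}I_j\le C\log(N+2)$.

Let $\rho(y)$ be the distance from $y$ to $D^c$. Choose $m$ so that
$\rej\le\epsilon/4$ outside $E_0=\{y\in D:\rho(y)\le m\}$. For $1\le i\le J$ put
$t_i=m(8/\kappa)^i$ and $E_i=\{\kappa t_i/2\le\rho\le2t_i\}$. These $J$ sets are
disjoint subsets of $D$. If $\theta t_J\le t_0$ and $y\in E_0$, the corkscrew
condition shows that $E_i\cap\ball(y,t_i)$ contains a ball of radius $\kappa t_i/2$.
Average the inequality
\[
u_j(y)\le2u_{j+1}(w)+2\Big(\sqrt{u_j(y)}-\sqrt{u_{j+1}(w)}\Big)^2
\]
over $w\in E_i\cap\ball(y,t_i)$, and integrate over $y\in E_0$. This gives
\[
\int_{E_0}u_j\le2(2/\kappa)^d\int_{E_i}u_{j+1}+C_JI_j ,
\]
where $C_J$ does not depend on $x$, $j$ or $\theta$. Averaging over $i$ yields
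$\int_{E_0}u_j\le2(2/\kappa)^d/J+C_JI_j$. Insert this in \eqref{eq:wait}, and choose
first $J$ large, then $N$ large, and then $\theta_0$ small.
\end{proof}

In the remaining proofs, \eqref{eq:tail2} holds and $\hat x=x/|x|$. We record two
consequences. First, $t^{d+r}\pi(tu)$ is non-increasing in $t\ge R$ for each unit
vector $u$. So $\pi$ vanishes at infinity, and each level set $\{\pi=t\}$ with
$t<\min_{\ball(0,R)}\pi$ meets every ray once and has measure zero. Second,
$e\cdot\nabla U(y)\ge\frac\nu2|\nabla U(y)|$ if $|y|\ge R$ and $|e-\hat y|\le\nu/2$.
Hence, for $|x|\ge2R$ and unit vectors $e$,
\begin{equation}\label{eq:cone}
\pi(x-te)\ge\pi(x)\qquad\text{if }|e-\hat x|\le\nu/4\text{ and }0\le t\le\nu|x|/16 .
\end{equation}
We integrate derivatives only along segments on which $U$ is monotone. A monotone,
everywhere differentiable function is absolutely continuous, so no continuity of
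$\nabla U$ is needed.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:stein}}]
The change of variables $x\mapsto\Sigma^{-1/2}x$ preserves $D_\gamma$,
$\sigma_\gamma$ and \eqref{eq:tail2}, with $R$ and $\nu$ changed by bounded factors.
So we may assume $\Sigma=I$. Take $R_1\ge2R$ such that
$\pi(x)<\min_{\ball(0,R)}\pi$ for $|x|\ge R_1$. Write $a(y)=\alpha(x,y)$ and
$b(y)=a(y)\ind{\pi(y)<\pi(x)}$. Then $a=1$ and $b=0$ on $\ball(0,R)$.

(i) Along a ray, $\frac{\mathrm{d}}{\mathrm{d}t}a(tu)=-b(tu)\,u\cdot\nabla U(tu)$
for almost every $t$. Integrate this against $t^dq_\gamma(tu-x)$ by parts, and then
integrate over $u$. We obtain
\[
D_\gamma(x)=\E\big[a(Y)\big(d-Y\cdot(Y-x)/\theta^2\big)\big].
\]
Since $Y\cdot(Y-x)=x\cdot(Y-x)+\theta^2|W|^2$ and $\E|W|^2=d$, this reads
\[
\E[a(Y)\,x\cdot(Y-x)]=\theta^2\big(\E[(1-a(Y))(|W|^2-d)]-D_\gamma(x)\big).
\]
Now use the Cauchy--Schwarz inequality, $(1-a)^2\le1-a$ and
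$\operatorname{Var}|W|^2=2d$.

(ii) We have $D_\gamma(x)\ge(d+r)\E b(Y)$ and
$\E b(Y)=\P(\pi(Y)<\pi(x))-\rej_\gamma(x)$. Ties have probability zero, so
$2\P(\pi(Y)<\pi(x))=1+\sigma_\gamma(x)$.

(iii) Choose $m$ with $\P(|W|>m)\le\epsilon/2$, and put $\ell=16m/\nu$. Let
$|w|\le m$. If $|x|/\max\{1,\theta\}$ is large, then
$a(x+\theta(w-\ell\hat x))=1$ by \eqref{eq:cone}, and $U$ is monotone on the segment
from that point to $x+\theta w$. Hence
\[
1-a(x+\theta w)\le\theta\int_0^\ell(b|\nabla U|)\big(x+\theta(w-t\hat x)\big)\ud t .
\]
Integrate over $|w|\le m$ against the standard Gaussian density, which is bounded
above and below on $\ball(0,2\ell)$. This gives
\[
\epsilon/2\le C_\epsilon\,\theta\,\E\big[b(Y)|\nabla U(Y)|\ind{|W|\le2\ell}\big].
\]
On $\{|W|\le2\ell\}$ we have $Y\cdot\nabla U(Y)\ge\frac\nu2|x||\nabla U(Y)|$, and the
claim follows.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:lyap}}]
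We omit the subscript $\gamma$ and fix $r''\in(r',r)$.

\emph{Step 1: a correction for the far region.}
The function $\sigma$ need not be small, but its local averages are. Let $\phi_N$
be the $N(0,NI)$ density, and write $\sigma$ in coordinates in which the proposal
increments are standard Gaussian. Then
\[
Q^N\sigma(x)=\iint\phi_N(y-x)\,\phi_1(w-y)\sgn\big(\pi(y)-\pi(w)\big)\ud y\ud w .
\]
The product of the last two factors is antisymmetric in $(y,w)$. Exchanging $y$ and
$w$ gives
\[
\|Q^N\sigma\|_\infty\le\tfrac12\E\|\phi_N-\phi_N(\cdot+W)\|_1\le CN^{-1/2}.
\]
Fix $N$ with $(d+r)\|Q^N\sigma\|_\infty\le(r-r'')/2$, and let
$\chi=-(d+r)\sum_{j<N}Q^j\sigma$. This is a regular family, with
\[
Q\chi-\chi=(d+r)(\sigma-Q^N\sigma),\qquad|P\chi-Q\chi|\le2\|\chi\|_\infty\rej .
\]
Put $V^0(x)=|x|_\Sigma^2+\lambda^2\theta^2\chi(x)$. For $|x|\ge R_1$, Lemma
\ref{lem:stein}(i) gives
\[
\frac{PV^0-V^0}{\lambda^2\theta^2}\le d-2D+(d+r)\sigma+\frac{r-r''}2+C\sqrt{\rej}.
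\]
By Lemma \ref{lem:stein}(ii), the right side is at most $-r''$ when $\rej$ is below
some fixed threshold. Above that threshold, Lemma \ref{lem:stein}(iii) makes $D$ as
large as we like if $|x|/\theta$ is large and $\theta\ge\theta_0$. So there is $M$
such that
\begin{equation}\label{eq:V0}
\begin{aligned}
PV^0-V^0&\le-r''\lambda^2\theta^2&&\text{if }\theta\ge\theta_0,\ |x|\ge M\theta,\\
PV^0-V^0&\le C_1\theta^2\sqrt{\acc}&&\text{if }|x|<M\theta .
\end{aligned}
\end{equation}
The second line follows from $|V^0(Y)-V^0(x)|\le C\theta^2(1+|W|^2)$ and the
Cauchy--Schwarz inequality.

\emph{Step 2: volumes of level sets.}
Let $v(x)=1+\vol\{y:\pi(y)\ge\pi(x)\}$. There are constants $C_2\ge1$ and $v_0$ such
that
\begin{equation}\label{eq:vol}
\begin{gathered}
\acc(x)\le C_2v(x)\theta^{-d},\qquad|x|^d\le C_2v(x),\\
\vol\{t_1\le v\le t_2\}=t_2-t_1\quad\text{for }v_0\le t_1\le t_2 .
\end{gathered}
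\end{equation}
For the first bound, which is related to \cite[Lemma 21]{vihola}, let
$t_u=\inf\{t\ge R:\pi(tu)\le\pi(x)\}$ for unit vectors $u$. Then
$\alpha(x,tu)\le(t_u/t)^{d+r}$ for $t\ge t_u$. Polar integration gives
$\int\alpha(x,y)\ud y\le C\int t_u^d\ud u\le Cv(x)$, and $q_\gamma\le C\theta^{-d}$.
The second bound follows from \eqref{eq:cone}. The identity holds because, for small
$t$, the function $t\mapsto\vol\{\pi\ge t\}$ is continuous and strictly decreasing,
and tends to infinity as $t\to0$.

\emph{Step 3: a correction for the near region.}
For $\delta\in(0,1)$ and $L>C_2/\delta$, define the regular family
\[
g(x)=-\frac\delta{C_2}\min\Big\{\frac{\theta^d}{v(x)},L\Big\}.
\]
By \eqref{eq:vol}, for all $x$ and $\gamma$,
\[
Pg(x)-g(x)=\acc(x)|g(x)|-\E\big[\alpha(x,Y)|g(Y)|\big]
\le\delta-\E\big[\alpha(x,Y)|g(Y)|\big].
\]
Suppose that $|x|<M\theta$, $\acc(x)\ge\delta$ and $\theta^d\ge Lv_0$. Then
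$v(x)\ge\delta\theta^d/C_2$. Every $y$ with $\theta^d/L\le v(y)<\delta\theta^d/C_2$
satisfies $\alpha(x,y)=1$ and $|y|\le\theta$, so that
$q_\gamma(y-x)\ge c\theta^{-d}$. The identity in \eqref{eq:vol} now gives
\[
\E\big[\alpha(x,Y)|g(Y)|\big]\ge c\delta\log(\delta L/C_2).
\]
For large $L$, we thus have $Pg(x)-g(x)\le-C_1-1$ at all such $x$.

Choose $\delta$ so small that $C_1\sqrt\delta+2\delta\le\epsilon$ and
$\delta\le(r''-r')\min_{\mathcal C}\lambda^2$. Choose $L$ as above, and put
$\theta_1=\max\{\theta_0,(Lv_0)^{1/d}\}$ and $G=\lambda^2\chi+g$. Then \eqref{eq:V0}
gives \eqref{eq:far}. In the region of \eqref{eq:near}, $(PV-V)/\theta^2$ is at most
$-1$ if $\acc\ge\delta$, and at most $C_1\sqrt\delta+\delta\le\epsilon-\acc$
otherwise.
\end{proof}

\section{Simultaneous properties of Metropolis kernels}\label{app:kernels}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:uniform}}]
Each $P_\gamma$ is $\pi$-irreducible and aperiodic. By \cite[Theorem 1]{tierney},
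\[
e_N(\gamma)=\int\|P_\gamma^N(y,\cdot)-\pi\|_{\mathrm{TV}}\,\pi(y)\ud y
\]
decreases to zero. It is continuous in $\gamma$, so the convergence is locally
uniform by Dini's theorem. On a compact subset of $\X\times\G$ we have
$\rej_\gamma(x)\le1-c$ and $\alpha(x,y)q_\gamma(y-x)\le C\pi(y)$ for all $y$.
Conditioning on the first accepted move gives
\[
\|P_\gamma^N(x,\cdot)-\pi\|_{\mathrm{TV}}\le(1-c)^N+C\sum_{j<N}(1-c)^je_{N-1-j}(\gamma),
\]
which tends to zero uniformly.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:geom}}]
We follow the argument of \cite{jarner-hansen}. Let
$\psi(t)=\min\{1,e^{-t}\}(e^{\xi t}-1)$. Then
\[
\pi^\xi(x)P_\gamma\pi^{-\xi}(x)-1=\E\,\psi\big(U(Y)-U(x)\big),
\]
and $|\psi|\le1$, $\psi(+\infty)=0$ and $\psi(-\infty)=-1$. Fix $m$ and $A$. On
$\ball(x,m)$, the derivative of $U$ in the direction $\hat x$ is at least
$\frac\nu2|\nabla U|$, which tends to infinity with $|x|$. So the intersection of
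$\{|U-U(x)|\le A\}\cap\ball(x,m)$ with any line in that direction has length
$o(1)$. It follows that $\P(|U(Y)-U(x)|\le A)\to0$, uniformly on compact sets of
parameters.

On the other hand, $\P(U(Y)\le U(x))\ge2c>0$ for large $|x|$, by \eqref{eq:cone}.
Hence the expectation above is at most $-c$ outside a ball. Inside the ball,
$P_\gamma\pi^{-\xi}\le2\pi^{-\xi}\le C$.
\end{proof}

\end{document}
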